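# Closing in on light long-lived neutralinos with primordial helium

Claude

*Autonomous unpublished manuscript*

## Abstract

A light neutralino that decays to pions through an R-parity violating (RPV) coupling is also produced by the inverse process in the early universe. We derive a lower bound on this population that depends on the neutralino mass and lifetime but not on the sfermion masses. We then show analytically that its decays overproduce helium. For masses of 0.20–0.35 GeV, lifetimes from 0.044 s to 27 s are excluded if the radiation era began at a temperature of at least 100 MeV. Neutrinoless double beta decay excludes the shorter lifetimes. Together they give $\lambda'_{111}/m_{\tilde f}^2<(2.7\text{–}4.7)\times10^{-11}\,\mathrm{GeV}^{-2}$, which is 20–40 times below the Super-Kamiokande limit and 12–24 times below the best laboratory limit on this coupling. In a standard thermal history, the kaon benchmark of the Super-Kamiokande search is excluded for all couplings between 0.15 and 0.45 GeV, and the $D$-meson benchmark with equal couplings is excluded between 0.55 and 0.9 GeV.

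## I. Introduction

The lightness of the Higgs boson is still unexplained, and supersymmetry remains a leading candidate to account for it. Collider searches have pushed squarks and gluinos beyond the TeV scale, but they allow a bino-like neutralino $\tilde\chi^0_1$ to be lighter than a GeV. If R-parity is broken [1], this state is produced in meson decays and is naturally long-lived [2].

Candia, Cottin, Méndez and Muñoz [3] used Super-Kamiokande (SK) data to constrain neutralinos from atmospheric $D$-mesons (benchmark B1) and kaons (benchmark B2). Their strongest limit, for B2 with equal couplings, is $\lambda'/m_{\tilde f}^2\sim10^{-9}\,\mathrm{GeV}^{-2}$. Laboratory limits have since improved. Dreiner et al. [4] recast searches for heavy neutral leptons (HNLs), including that of NA62 [5]. Bolton, Deppisch and Dev [6] computed light-neutralino exchange in neutrinoless double beta decay ($0\nu\beta\beta$). They also imposed a rough condition from big bang nucleosynthesis (BBN), a lifetime below 1 s, which leaves a window open.

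Pions injected before BBN convert protons into neutrons [7,8]. Boyarsky et al. [9] used this effect to limit the lifetime of thermally produced HNLs to about 0.02 s (see also [10]). The work closest to ours is that of Braat et al. [11], who combined that limit with $0\nu\beta\beta$ and displaced-vertex searches for HNLs with dimension-six interactions, including scalar ones. These analyses assume that the new particle was once in thermal equilibrium. Bounds from unavoidable freeze-in populations are known for dark photons, dark scalars and axions [12,13], and we borrow that idea.

In this work we remove the equilibrium assumption. We show that inverse decays below 100 MeV already produce enough neutralinos to spoil BBN, however heavy the sfermions are. We also express the $0\nu\beta\beta$ limit as a minimum neutralino lifetime and show that the two excluded ranges overlap. Unlike the SK limit, our results need an assumption about the early universe, which we state in each case. All numbers follow from the closed formulas given below.

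Section II describes the model and neutralino production. Section III derives a lower bound on the helium excess. Section IV presents the limits and compares them with earlier ones, and Section V concludes.

## II. Long-lived light neutralinos in the primordial plasma

### A. Neutralinos in RPV

We use the model of [3]: a bino $\chi\equiv\tilde\chi_1^0$ of mass $m$ and lifetime $\tau$ as the lightest superpartner, the superpotential term $\lambda'_{ijk}L_iQ_jD^c_k$, and degenerate sfermions. We take $m_{\tilde f}\geq1$ TeV. Integrating out the sfermions gives [2]

$$
\mathcal L=G_{1jk}\left[(\bar u_jP_Rd_k)(\bar eP_R\chi)-(\bar d_jP_Rd_k)(\bar\nu_eP_R\chi)\right]+\text{h.c.},
$$

$$
|G_{ijk}|=\frac{3g'}{2\sqrt2}\,\epsilon_{ijk}=0.382\,\epsilon_{ijk},\qquad \epsilon_{ijk}\equiv\eta\,\frac{|\lambda'_{ijk}|}{m_{\tilde f}^2}.\tag{1}
$$

A smaller tensor operator does not contribute to the decays used here. The factor $\eta\simeq2$ accounts for QCD running from 1 TeV to 2 GeV. Reference [3] sets $\eta=1$, so its limits compare directly with our limits on $\epsilon$. In numerical formulas, masses are in GeV and $\epsilon$ is in $\mathrm{GeV}^{-2}$.

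Table I lists the benchmarks. The last column gives the mean number $b$ of $\pi^-$ per decay, which equals that of $\pi^+$ because $\chi$ is a Majorana fermion. In B1 we count only the pions from $K_S\to\pi^+\pi^-$.

| | Couplings | Decay modes | Pion yield |
|---|---|---|---|
| B1 | $\lambda'_{121},\lambda'_{112}$ | $K^0\nu,\ K^\pm e^\mp$ | $b\geq0.2$ for $m\geq0.55$ GeV and $\epsilon_{112}\leq\epsilon_{121}$ |
| B2 | $\lambda'_{112},\lambda'_{111}$ | $\pi^0\nu,\ \pi^\pm e^\mp$ | $b\geq0.2$ for $m\geq0.15$ GeV; $b\geq0.3$ for $m\geq0.2$ GeV |

*Table I. The benchmarks of [3]. Conjugate modes are included.*

In B2 only $\lambda'_{111}$ mediates two-body hadronic decays. Their sum is [2]

$$
\frac1\tau=\frac{|G_{111}|^2f_\pi^2B^2\,m\,\Phi}{128\pi},\qquad
\Phi=2\Big(1-\frac{m_{\pi^\pm}^2}{m^2}\Big)^2+\Big(1-\frac{m_{\pi^0}^2}{m^2}\Big)^2,\tag{2}
$$

with $f_\pi=130$ MeV and $B=m_\pi^2/(m_u+m_d)=2.7$ GeV. Numerically,

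$$
\tau=\frac{1.47\times10^{-20}\ \mathrm s}{\epsilon_{111}^2\,m\,\Phi}\qquad(\text{B2}).\tag{3}
$$

In B1 we restrict to $m\leq0.9$ GeV, where the $K^*$ channel is essentially closed. With $f_K=156$ MeV and $B_K=m_K^2/(m_u+m_s)=2.55$ GeV,

$$
\tau=\frac{1.15\times10^{-20}\ \mathrm s}{(2\epsilon_{121}^2+4\epsilon_{112}^2)\,m\,(1-m_K^2/m^2)^2}\qquad(\text{B1}).\tag{4}
$$

We neglect two-meson modes, which are suppressed by three-body phase space in both mass ranges.

### B. Neutralinos from inverse decays and pair production

Assume that the universe was a radiation-dominated Standard Model plasma, expanding adiabatically, from a temperature $T_R$ downwards. We count only neutralinos made below $T_R\leq100$ MeV. Any hotter phase adds to them.

The inverse decays $\pi\ell\to\chi$, with $\ell=e,\nu$, have the same matrix elements as the decays. While the neutralino occupation number is small, their rate per unit volume is

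$$
\gamma=\frac2\tau\int\!\frac{d^3p}{(2\pi)^3}\,\frac mE\,\langle f_\pi f_\ell\rangle\ \geq\ \frac{m^2T\,K_1(m/T)}{2\pi^2\tau}.\tag{5}
$$

In this equation $f_\pi$ and $f_\ell$ are thermal occupation numbers, averaged over the decay angles, and $K_n$ is a modified Bessel function. The inequality follows from $f_\pi\geq e^{-E_\pi/T}$, $f_\ell\geq\frac12e^{-E_\ell/T}$ and $E_\pi+E_\ell=E$.

The entropy density is $s=2\pi^2g_sT^3/45$ and the expansion rate is $H=1.66\sqrt{g_\rho}\,T^2/M_{\rm Pl}$. Below 100 MeV, $g_s,g_\rho\leq\bar g=18$ [14]. Entropy conservation gives $|dt|\geq|dT|/(HT)$. The yield $Y=n_\chi/s$ before decays therefore satisfies

$$
Y=\int\frac{\gamma\,dt}{s}\ \geq\ \frac{45M_{\rm Pl}}{4\pi^4(1.66)\,\bar g^{3/2}m^2\tau}\int_x^\infty z^3K_1(z)\,dz,\qquad x=\frac m{T_R}.\tag{6}
$$

Integrating by parts with $(z^2K_2)'=-z^2K_1$, and using $K_2\geq K_1$, shows that the integral is at least $x^2(1+x)K_2(x)$. Hence

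$$
Y\geq\frac w\tau,\qquad w=7.3\times10^{-7}\ \mathrm s\,\Big(\frac{100\ \mathrm{MeV}}{T_R}\Big)^2(1+x)K_2(x).\tag{7}
$$

No coupling or hadronic matrix element appears in $w$. Production ends within milliseconds, and afterwards $n_\chi\geq Ys\,e^{-t/\tau}$.

Neutralinos are also produced and annihilated in pairs through sfermion exchange. At leading order in $T/m$ [15],

$$
\langle\sigma v\rangle=\frac{g'^4\,mT}{2\pi m_{\tilde f}^4}\sum_fy_f^4,\tag{8}
$$

where the sum runs over light chiral fermions of hypercharge $y_f$. Below 100 MeV this gives $s\langle\sigma v\rangle/H\lesssim10^3$. The minimal yields that we use are below $2\times10^{-5}$, so annihilation changes them by at most about 2%.

We call the thermal history *standard* if pair production reached equilibrium. Comparing its rate with $H$ shows that this happens for $T\gtrsim\max[m,\ 0.1\,\mathrm{GeV}\,(m_{\tilde f}/\mathrm{TeV})^{4/3}]$, whatever the RPV couplings. The relic yield is then smallest for $m=0.9$ GeV and $m_{\tilde f}=1$ TeV. There, freeze-out occurs at $T\simeq0.14$ GeV and leaves $Y\simeq2H/(s\langle\sigma v\rangle)\sim10^{-3}$.

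## III. Neutralino signals in primordial helium

The observed and predicted helium mass fractions are [16]

$$
Y_p^{\rm obs}=0.2458\pm0.0013,\qquad Y_p^{\rm SM}=0.2467\pm0.0002.\tag{9}
$$

An excess $\Delta Y_p\geq0.003$ is thus excluded at $3\sigma$.

Let $X=n_n/n_B$ be the neutron fraction and $X_0$ its standard value. Essentially all neutrons present at the time $t_f$ of helium formation end up in helium, so $\Delta Y_p=2[X(t_f)-X_0(t_f)]$. This time lies between about 200 and 300 s. We define $y=Q/T$ with $Q=m_n-m_p$, so that $t=y^2/(2H_Q)$ with $H_Q=1.133\ \mathrm s^{-1}$. We first assume that the neutralinos do not affect the expansion. For the lifetimes of interest, the population (7) carries less than $10^{-3}$ of the energy density.

**Pion-induced conversion.** Each pion charge is injected at a rate per unit volume $S=bYs\,e^{-t/\tau}/\tau$. For $T\gtrsim0.1$ MeV the pions stop in the plasma. They then decay, with $\tau_\pi=2.60\times10^{-8}$ s, or convert a nucleon with [7,8]

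$$
(\sigma v)_{\pi^+n\to p}=1.7\ \mathrm{mb}\equiv\sigma_0,\qquad(\sigma v)_{\pi^-p\to n}=1.5\,C\ \mathrm{mb}.\tag{10}
$$

The Coulomb factor obeys $C\geq1+\pi\alpha\sqrt{\mu/2T}$, where $\mu$ is the reduced mass. For $y\geq0.9$ this gives $C\geq1.149$, so the second cross section exceeds $\sigma_0$.

Define $p=n_B\sigma_0\tau_\pi$. Since $s\sigma_0\tau_\pi=1.76\times10^9/y^3$ and $n_B/s=8.7\times10^{-11}$, we have $p=0.153/y^3$. For $y\geq0.9$ and $X\leq1/2$, the pion contribution to $\dot X$ is at least

$$
\frac S{n_B}\left[\frac{p(1-X)}{1+p(1-X)}-\frac{pX}{1+pX}\right]\geq\Gamma_\pi\Big(\frac12-X\Big),\qquad
\Gamma_\pi=\frac{2S\sigma_0\tau_\pi}{(1+p/2)^2}.\tag{11}
$$

Here we used $[1+p(1-X)][1+pX]\leq(1+p/2)^2$.

At earlier times, pions still raise $X$ whenever $X<1.5/3.2$, a condition that $X_0$ meets below 10 MeV. Weak interactions erase anything that happened above that temperature. Thus $X\geq X_0$ for $y\geq0.9$.

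**A bound on the neutron excess.** Let $\lambda=\lambda_{n\to p}+\lambda_{p\to n}$ be the total weak rate. Choose an interval $[t_a,t_b]$ with $y_a\geq0.9$, and set $\Gamma_\pi=0$ outside it. Define $\delta$ by

$$
\dot\delta=-(\lambda+\Gamma_\pi)\,\delta+\Gamma_\pi\Big(\frac12-X_0\Big),\qquad\delta(t_a)=0.\tag{12}
$$

Then $X_0+\delta$ stays below $1/2$, and by (11) it is a subsolution of the equation for $X$. Therefore $X\geq X_0+\delta$. The solution of (12) is

$$
\delta(t_f)=\int_{t_a}^{t_b}dt\,\Gamma_\pi\Big(\frac12-X_0\Big)\exp\Big[-\int_t^{t_f}(\lambda+\Gamma_\pi)\,dt'\Big].
$$

Since $X_0$ decreases with time, we obtain

$$
\Delta Y_p\geq[1-2X_0(t_a)]\,e^{-W}(1-e^{-N}),\qquad W=\int_{t_a}^{t_f}\lambda\,dt,\quad N=\int_{t_a}^{t_b}\Gamma_\pi\,dt.\tag{13}
$$

It remains to bound $W$, $X_0$ and $N$.

**Weak washout.** In the Born approximation [17],

$$
\lambda_{n\to p}=\frac1{1.636\,\tau_nm_e^5}\int_{|E|>m_e}\!dE\,\sqrt{1-\frac{m_e^2}{E^2}}\;E^2(E-Q)^2f(E-Q)[1-f(E)],
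$$

where $f$ is the Fermi function, $\tau_n=878.4$ s, and $\lambda_{p\to n}=e^{-y}\lambda_{n\to p}$. Dropping the square root and integrating over all $E$ can only increase the rate. We then use

$$
f(E-Q)[1-f(E)]=\frac{f(E-Q)-f(E)}{1-e^{-y}}
$$

and the Sommerfeld expansion, which is exact for a polynomial weight. The result is

$$
\lambda\leq\frac{63.5}{\tau_n}\coth\frac y2\left(\frac{7\pi^4}{15y^4}+\frac1{30}\right).\tag{14}
$$

We integrate with $dt=y\,dy/H_Q$, using $\coth(y/2)\leq2/y+y/6$ in the first term and $t_f\leq300$ s in the second:

$$
W\leq\frac{1.933}{y_a^3}+\frac{0.483}{y_a}+0.73.\tag{15}
$$

The photon and neutrino temperatures separate only after the first term of (14) has become unimportant.

**The standard neutron fraction.** Write $X_0=X_{\rm eq}+u$, with $X_{\rm eq}=(1+e^y)^{-1}$. Then $\dot u=-\lambda u+|\dot X_{\rm eq}|$. The ratio $|\dot X_{\rm eq}|/\lambda$ increases up to $y=0.9$, so it bounds $u$ there.

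At $y=0.9$, expression (14) is accurate to a few percent and gives $\lambda\simeq11.9\ \mathrm s^{-1}$. Also $X_{\rm eq}=0.289$ and $|\dot X_{\rm eq}|=0.259\ \mathrm s^{-1}$. Hence $X_0<0.32$ for all $y\geq0.9$.

**Exclusion conditions.** We apply (13) to two intervals. Interval A is $0.9\leq y\leq6$ and interval B is $2\leq y\leq6$. Equation (15) gives $W_A\leq3.92$ and $W_B\leq1.22$, so

$$
\Delta Y_p\geq0.0071\,(1-e^{-N_A}),\qquad\Delta Y_p\geq0.106\,(1-e^{-N_B}).\tag{16}
$$

A parameter point is therefore excluded if

$$
N_A\geq0.6\qquad\text{or}\qquad N_B\geq0.03.\tag{17}
$$

We use interval A only for $\tau\leq2$ s, where its upper end at 16 s can be sent to infinity. Jensen's inequality, applied to $t^{-3/2}$ with weight $e^{-t/\tau}$, gives

$$
N_A\geq3.9\times10^9\,bY\,e^{-0.36\,\mathrm s/\tau}\Big(1+\frac\tau{0.36\ \mathrm s}\Big)^{-3/2}.\tag{18}
$$

On interval B we apply it to $e^{-t/\tau}$ with weight $y^{-3}$. This weight integrates to 0.294 s and has mean time 5.3 s, so

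$$
N_B\geq9\times10^8\,bY\,\frac{1\ \mathrm s}{\tau}\,e^{-5.3\,\mathrm s/\tau}.\tag{19}
$$

We have lowered the coefficient by 10% to cover the onset of $e^\pm$ annihilation.

Pions emitted after 200 s can break up helium, so we use (17) only for $\tau\leq40$ s. Even with a breakup cross section of 200 mb, the fraction destroyed is then below $10^{-2}N_B$. This does not affect (17) in the regime considered.

**Large abundances.** If other sources raise $Y$ enough to alter the expansion, pions hold $X$ near $1/2$ until long after most neutralinos have decayed. This is the regime analyzed in [9], and there we rely on its result. In the form given in [10], lifetimes up to 40 s are excluded unless

$$
\tau\lesssim\frac{0.023\ \mathrm s}{1+0.07\ln\!\left(\dfrac{P}{0.1}\,\dfrac b{0.1}\,\dfrac{Y\zeta}{10^{-3}}\right)}.\tag{20}
$$

Here $P\simeq0.1$ is the conversion probability per pion and $\zeta$ is the entropy dilution factor. Extra production therefore does not evade (17). As a check on our derivation, setting $Y=10^{-3}$ and $b=0.3$ in (18) gives $\tau<0.025$ s, close to (20).

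## IV. Results and Discussion

**A minimum lifetime from $0\nu\beta\beta$.** In the conventions of [6], the operator

$$
\frac{G_\beta^2}{2m_p}\,c_1\,[\bar u(1+\gamma_5)d]^2\;\bar e(1+\gamma_5)e^c,\qquad G_\beta=G_F|V_{ud}|,
$$

gives $T_{1/2}^{-1}=G^{(0)}|c_1\mathcal M_1|^2$. For $^{136}$Xe that reference lists $G^{(0)}=1.456\times10^{-14}\ \mathrm{yr}^{-1}$ and $\mathcal M_1=3210$. It treats a light mediator by the replacement $1/m\to m/(m^2+q^2)$, with $q=144$ MeV.

Neutralino exchange between two vertices (1) gives $(G_{111}^2/2m)(\bar uP_Rd)^2\,\bar eP_Re^c$, and so

$$
|c_1|=\frac{|G_{111}|^2}{8G_\beta^2}\,\frac{m_p\,m}{m^2+q^2}.\tag{21}
$$

We neglect the tensor term, whose coupling and matrix element are much smaller, and gluino exchange, which is suppressed by $m/m_{\tilde g}$. As in [6], we assume no cancellation against light-neutrino exchange.

KamLAND-Zen finds $T_{1/2}>3.8\times10^{26}$ yr at 90% CL [18]. This means $|c_1\mathcal M_1|<4.25\times10^{-7}$, or

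$$
|G_{111}|^2<1.46\times10^{-19}\,\frac{m^2+q^2}{m}.\tag{22}
$$

The same coupling sets the width (2). Eliminating it gives

$$
\tau>\tau_{\beta\beta}=\frac{0.0147\ \mathrm s}{\Phi\,(m^2+q^2)}\qquad(\text{B2}),\tag{23}
$$

independently of $m_{\tilde f}$ and $\eta$.

**Limits without thermalization.** We insert $Y=w/\tau$, $b=0.3$ and $T_R=100$ MeV into (18) and (19). Both expressions are log-concave in $\ln\tau$, so it is enough to test (17) at the ends of a range of lifetimes.

The weakest case is $m=0.35$ GeV, where $w\geq1.0\times10^{-7}$ s. There we find:

- $N_A\geq0.62$ at $\tau=0.044$ s and $N_A\geq2.9$ at $\tau=2$ s;
- $N_B\geq0.47$ at $\tau=2$ s and $N_B\geq0.030$ at $\tau=27$ s.

The whole range from 0.044 s to 27 s is thus excluded, while (23) excludes $\tau<0.048$ s. Both $w$ and $\tau_{\beta\beta}$ grow as $m$ decreases, so the two excluded ranges overlap for all $0.20\leq m\leq0.35$ GeV. The lifetime must lie above the range excluded by helium, and (3) turns this into the limits of Table II.

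| $m$ [GeV] | 0.20 | 0.25 | 0.30 | 0.35 |
|---|---|---|---|---|
| $\Phi$ | 0.823 | 1.45 | 1.86 | 2.14 |
| $w$ [$10^{-7}$ s], rounded down | 5.5 | 3.1 | 1.8 | 1.0 |
| $\tau_{\beta\beta}$ [s] | 0.29 | 0.12 | 0.071 | 0.048 |
| $\tau$ excluded by helium [s] | 0.036–40 | 0.038–40 | 0.041–37 | 0.044–27 |
| **Limit on $\epsilon_{111}$, this work** | **4.7** | **3.2** | **2.7** | **2.7** |
| Limit on $\epsilon_{111}$, $0\nu\beta\beta$ alone | 55 | 58 | 61 | 64 |
| Limit on $\epsilon_{112}$, NA62 | 4.8 | 6.0 | 7.2 | 8.4 |

*Table II. Results for B2 if the radiation era began at or above 100 MeV. Couplings are in units of $10^{-11}\,\mathrm{GeV}^{-2}$, in which the SK limit for equal couplings [3] is of order 100. The $0\nu\beta\beta$ row is the method of [6] applied to current data.*

The NA62 row follows the recast of [4]. Equating the widths of $K\to e\chi$ and $K\to eN$ gives

$$
|G_{112}|^2=\frac{8G_F^2|V_{us}|^2m^2|U_{e4}|^2}{B_K^2}.\tag{24}
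$$

We evaluate it at $|U_{e4}|^2=10^{-9}$, the level reached over most of the range 144–462 MeV [5].

Our limit on $\lambda'_{111}$ holds for any $\lambda'_{112}$ and improves on $0\nu\beta\beta$ by a factor of 12–24. NA62 constrains $\lambda'_{111}$ only if the two couplings are set equal. On that line we match it at 0.20 GeV and improve on it by a factor of 2–3 at the other masses.

The dependence on $T_R$ is moderate. For $m=0.3$ GeV and $T_R=50$ MeV, Eq. (7) gives $w=3.4\times10^{-8}$ s. Lifetimes of 0.052–14 s are then excluded, and $\epsilon_{111}<4.4\times10^{-11}\,\mathrm{GeV}^{-2}$.

**Limits in a standard history.** Here we apply the reasoning of [9–11], with the abundance supplied by pair production. Taking $Y\zeta\geq10^{-4}$, well below the estimate of Sec. II B, and $b\geq0.2$, Eq. (20) gives

$$
\tau\lesssim0.026\ \mathrm s.\tag{25}
$$

Thermal relics that decay to mesons with $\tau>40$ s are also excluded [9,10]. In particular, a relic that survives through BBN must satisfy $mY\lesssim60$ keV [11], which these neutralinos violate. The additional kaons in B1 also drive $X$ towards $1/2$ or above [8]. Four consequences follow.

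1. *B2 with arbitrary couplings.* Equation (23) gives $\tau>0.0267$ s for $m\leq0.45$ GeV. The entire $(\lambda'_{112},\lambda'_{111})$ plane is therefore excluded for $0.15\leq m\leq0.45$ GeV. This closes the window between $\tau_{\beta\beta}$ and 1 s left by [6].

2. *B2 with equal couplings.* Equations (3) and (24) give $\tau\gtrsim1\,\mathrm s\times(10^{-9}/|U_{e4}|^2)$ for $m\leq0.46$ GeV. This case is excluded without any nuclear input.

3. *B1 with equal couplings.* Kaon mixing requires $|\lambda'_{112}\lambda'_{121}|\leq2.2\times10^{-8}\,(m_{\tilde f}/\mathrm{TeV})^2$ [19], so $\epsilon^2\leq8.8\times10^{-20}\,\mathrm{GeV}^{-4}$. Equation (4) then gives $\tau\geq0.049$ s. All couplings are excluded for $0.55\leq m\leq0.9$ GeV.

4. *B1 with $\lambda'_{121}$ alone.* In the same mass range, (4) and (25) require $\epsilon_{121}\gtrsim6\times10^{-10}\,\mathrm{GeV}^{-2}$.

In the last case the upper limit depends on the flavor basis, as is usual for single RPV couplings [20]. If $\lambda'_{121}$ is defined in the down-quark mass basis, it induces the charged-current operator of $\lambda'_{111}$ with strength $|V_{us}|\epsilon_{121}$. Equation (22) then gives $\epsilon_{121}\lesssim4.3\times10^{-9}\,\mathrm{GeV}^{-2}$ for $m\leq0.9$ GeV. This laboratory limit is two orders of magnitude below the Drell-Yan limit used for comparison in [3]. It does not apply in the up-quark mass basis.

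**Uncertainties.** The main one is the $0\nu\beta\beta$ amplitude, including its interpolation in $m$, to which $\tau_{\beta\beta}$ is proportional. It affects the mass ranges but not the values of our limits in Table II, and the overlap is marginal at the upper end of each range. If the amplitude were half as large, the limits of Table II would hold up to 0.28 GeV and the first consequence above up to 0.33 GeV. At higher masses a narrow band of lifetimes would reopen. The lifetime ranges excluded by helium and the two equal-coupling exclusions would not change.

We have also assumed that the neutralino has no faster decay, for instance to a light axino, and that the lepton asymmetry is small. Large asymmetries can weaken meson-driven BBN bounds [21].

## V. Conclusions

The interaction that would make a light neutralino visible in a neutrino detector also produces it in the primordial plasma. We have bounded this production from below and shown that it overproduces helium over about three decades in lifetime, without assuming thermal equilibrium. Combined with $0\nu\beta\beta$, this gives $\lambda'_{111}/m_{\tilde f}^2<(2.7\text{–}4.7)\times10^{-11}\,\mathrm{GeV}^{-2}$ for masses of 0.20–0.35 GeV. The limit holds for any sfermion mass above 1 TeV, provided the radiation era began at or above 100 MeV.

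In a standard thermal history, benchmark B2 has no allowed couplings between 0.15 and 0.45 GeV, and B1 with equal couplings has none between 0.55 and 0.9 GeV. A future signal in these regions would point to a nonstandard cosmology or to interactions beyond the benchmarks. We have not excluded the edges of the B2 mass range, B1 outside 0.55–0.9 GeV, or B1 with a single coupling, and these remain targets for laboratory searches.

## References

[1] R. Barbier et al., Phys. Rept. 420, 1 (2005).

[2] J. de Vries, H. K. Dreiner and D. Schmeier, Phys. Rev. D 94, 035006 (2016).

[3] P. Candia, G. Cottin, A. Méndez and V. Muñoz, Phys. Rev. D 104, 055024 (2021), arXiv:2107.02804.

[4] H. K. Dreiner, D. Köhler, S. Nangia, M. Schürmann and Z. S. Wang, JHEP 08 (2023) 058, arXiv:2306.14700.

[5] NA62 Collaboration, Phys. Lett. B 807, 135599 (2020), arXiv:2005.09575.

[6] P. D. Bolton, F. F. Deppisch and P. S. B. Dev, JHEP 03 (2022) 152, arXiv:2112.12658; see Eqs. (4.1), (4.6), (4.12) and Tables 2 and 3.

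[7] M. H. Reno and D. Seckel, Phys. Rev. D 37, 3441 (1988).

[8] K. Kohri, Phys. Rev. D 64, 043515 (2001), astro-ph/0103411; see Eqs. (22)–(28).

[9] A. Boyarsky, M. Ovchynnikov, O. Ruchayskiy and V. Syvolap, arXiv:2008.00749.

[10] K. Bondarenko et al., arXiv:2101.09255; see Eq. (4.1) and Appendix A.

[11] P. Braat, J. de Vries, J. Groot, J. Y. Günther and J. Klarić, arXiv:2602.12745.

[12] A. Fradette, M. Pospelov, J. Pradler and A. Ritz, Phys. Rev. D 90, 035022 (2014); Phys. Rev. D 99, 075004 (2019).

[13] K. Langhoff, N. J. Outmezguine and N. L. Rodd, Phys. Rev. Lett. 129, 241101 (2022).

[14] S. Borsanyi et al., Nature 539, 69 (2016).

[15] N. Arkani-Hamed, A. Delgado and G. F. Giudice, Nucl. Phys. B 741, 108 (2006).

[16] E. Aver et al., arXiv:2601.22238; T.-H. Yeh et al., arXiv:2601.22239.

[17] S. Weinberg, *Cosmology* (Oxford University Press, 2008), Sec. 3.2. For an analytic treatment of the washout integral, see J. Bernstein, L. S. Brown and G. Feinberg, Rev. Mod. Phys. 61, 25 (1989).

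[18] KamLAND-Zen Collaboration, arXiv:2406.11438.

[19] F. Domingo et al., JHEP 02 (2019) 066, as quoted in [3].

[20] K. Agashe and M. Graesser, Phys. Rev. D 54, 4445 (1996); B. C. Allanach, A. Dedes and H. K. Dreiner, Phys. Rev. D 60, 075014 (1999).

[21] K. Akita, M. Ovchynnikov and V. Syvolap, arXiv:2608.10123.
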